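\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\on}{\operatorname}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bF}{\mathbf F}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\IC}{\on{IC}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\std}{\on{std}}
\newcommand{\sco}{\on{sc}}
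\newcommand{\img}{\on{Im}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Springer correspondence for graded Lie algebras]{The Springer correspondence for classical graded Lie algebras of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We match nilpotent orbital complexes with character sheaves for Vinberg's type I classical graded Lie algebras, for cyclic quivers of any length $m\geq2$, all dimension vectors and all supports. The Hecke algebra modules attached to an orbital complex are computed by a crystal whose operators move Jordan blocks along a zigzag path. In particular we find the orbit and local system of every cuspidal character sheaf. The proof identifies the Grothendieck group with the dual of a fermionic Fock space over a polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

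Character sheaves on a cyclically graded Lie algebra are the Fourier transforms of the simple equivariant perverse sheaves on its nilpotent cone, the orbital complexes. Their study was begun by Lusztig~\cite{L3} and developed by Vilonen and Xue~\cite{VX1}. Among Vinberg's classical gradings~\cite{V}, the inner gradings of special linear groups and those of type II are the subject of~\cite{X}. The hard case is type I, where cuspidal character sheaves come in large families, indexed by simple modules of cyclotomic Hecke algebras at $q=-1$. These families were constructed in~\cite{VX1,VX2} and shown to be complete in~\cite{LTVX,LVX}. For symmetric pairs all character sheaves are listed in~\cite{CVX1,VX3}.

These works use nearby cycles and counting to describe the image of the Fourier transform. Apart from special families of orbits, as in~\cite{CVX2}, they leave open the map itself: which orbit and which local system give a prescribed character sheaf? For ungraded classical Lie algebras the answer is Lusztig's combinatorics of symbols~\cite{L1}. This paper answers the question in type I.

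Here is the result. A type I grading is given by a cyclic quiver with $m$ vertices and a symmetric form. Every character sheaf has a label $(B,\nu,D_+,D_-)$, which records its support and its generic local system (Proposition~\ref{labels}). The nilpotent part of a generic element of the support carries $\fF(B)$, where $B$ is a bi-orbital complex, that is, an orbital complex whose Fourier transform has nilpotent support. The double eigenvalues carry a partition $\nu$. The simple eigenvalues carry two simple modules $D_\pm$ of affine Hecke algebras at $q=-1$. We define four operators on the diagrams which index orbital complexes. Theorem~\ref{main} says that they are the Kashiwara operators of $D_+$ and $D_-$. Applying them as long as possible computes $D_\pm$ and leaves a diagram which we call a core. This is a purely combinatorial description of the correspondence for all cuspidal character sheaves (Corollary~\ref{cusp}), whether or not the grading is stable. The pair $(B,\nu)$ of an arbitrary core is found by Gaussian elimination in an explicit matrix (Theorem~\ref{cores}). No intersection cohomology has to be computed at any stage.

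We have not found a closed combinatorial form of this last step. Also, the nilpotent part of a character sheaf is specified as $\fF(B)$, in the way that~\cite{X} specifies it by a dual orbit; we do not compute the bijection $B\mapsto\fF(B)$ of bi-orbital complexes. Spin groups, type III, and the quiver with one vertex are not treated.

Section~\ref{sec-pre} fixes the setting and lists the results that we quote. Section~\ref{sec-nilp} defines the operators. Their form is reminiscent of Reineke's antichain formula~\cite{R}. Section~\ref{sec-cs} labels the character sheaves, following the pattern of~\cite{CVX1,VX3,X} and the use of slices in~\cite{LTVX}, and states the main theorem. In Section~\ref{sec-fock} we compute the functor which splits off a simple eigenvalue on the whole Grothendieck group. It is given by four fermion bilinears, the Chevalley generators of $\widehat{\mathfrak{sl}}_2\times\widehat{\mathfrak{sl}}_2$ at level $m$. The fermions are integrals over semi-infinite orbits of lattices, in analogy with the weight functors of~\cite{MV}. The resulting picture is a relative of level--rank duality~\cite{U,Ge}, whose relevance to this subject is proposed in~\cite{TX}. Section~\ref{sec-proof} deduces the crystal by an analogue of the Garnir relations and an argument with perfect bases in the sense of~\cite{BK}. Section~\ref{sec-cores} treats the cores.

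\section{Preliminaries}\label{sec-pre}

\subsection{Classical graded Lie algebras of type I}
Fix $m\geq2$ and $c\in\{0,1\}$. Let $V=\bigoplus_{i\in\bZ/m}V_i$ be a complex vector space with a non-degenerate symmetric form such that $(V_i,V_j)=0$ unless $i+j=c$. Write $\bd=(\dim V_i)$ and $\delta=(1,\ldots,1)$. Let $K$ be the group of graded isometries of $V$. Let $\Lg_{\pm1}=\Lg_{\pm1}(\bd)$ be the space of self-adjoint endomorphisms of degree $\pm1$. These two spaces are dual under the trace form.

For $m$ odd, $(K,\Lg_1)$ comes from an outer automorphism of $GL_V$ of order $2m$. For $m$ even, multiply the form by $(-1)^i$ on $V_i\times V$. Then $\Lg_1$ consists of skew-adjoint maps and we obtain a grading of order $m$ of $\mathfrak{so}_V$ (if $c=0$) or $\mathfrak{sp}_V$ (if $c=1$). These are all the gradings of type I, see~\cite[\S3]{LVX}, except for the case $m=1$ of $O_r$ acting on symmetric matrices $\Sym_r$. The orthogonal factors of $K$ are full orthogonal groups.

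An orbital complex is a simple $K$-equivariant perverse sheaf on the nilpotent cone of $\Lg_{-1}$. The Fourier transform $\fF$ identifies equivariant perverse sheaves on this cone with the category $\cC_\bd$ of equivariant perverse sheaves on $\Lg_1$ with singular support in
\[
\Lambda=\{(x,y)\in\Lg_1\times\Lg_{-1}\mid[x,y]=0,\ y\text{ nilpotent}\}.
\]
Character sheaves are the simple objects of $\cC_\bd$. Parabolic induction and restriction always refer to stabilisers of graded isotropic subspaces.

\subsection{Hecke algebras}\label{ssec-hecke}
The braid group of $n$ points in $\bC^*$ is generated by half twists $T_1,\ldots,T_{n-1}$ and the loop $Y_1$ of the innermost point around $0$. Let $\cH_n$ be the quotient of its group algebra by the relations $(T_r-1)^2=0$, and put $Y_{r+1}=-T_rY_rT_r$. This is the affine Hecke algebra of $GL_n$ at $q=-1$, with standard generators $-T_r$. We consider finite-dimensional modules on which the $Y_r$ have eigenvalues $\pm1$, and write $\one$ for the simple module of $\cH_0=\bC$.

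For $i=\pm1$ let $e_iD$ be the generalised $i$-eigenspace of $Y_n$ on $D$, and let $\ve_i(D)=\max\{r\mid e_i^rD\neq0\}$. We use the following facts from~\cite{GV,Gr}; see also~\cite{A}. Let $D$ be simple.
\begin{itemize}
\item[(H1)] If $e_iD\neq0$, its socle $\tilde e_iD$ is simple and determines $D$; we write $D=\tilde f_i\tilde e_iD$. We have $\ve_i(\tilde e_iD)=\ve_i(D)-1$. For $r=\ve_i(D)$ the module $e_i^rD$ is a direct sum of copies of $\tilde e_i^rD$.
\item[(H2)] Suppose that $(Y_1-1)^{a_+}(Y_1+1)^{a_-}$ kills $D$. Then it kills $\tilde f_iD$ if and only if $\ve_i(D)+a_i-2n_i+2n_{-i}>0$. Here $n_i$ is the number of entries equal to $i$ in a joint eigenvalue of $(Y_1,\ldots,Y_n)$.
\end{itemize}

\subsection{Fourier transform}\label{ssec-four}
The functor $\fF$ commutes with parabolic induction and restriction~\cite[\S1]{LTVX} and preserves singular supports as subsets of $\Lg_1\times\Lg_{-1}$~\cite[\S5.5]{KS}.

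All integrals are taken with respect to the Euler characteristic. An integral which is invariant under a torus may be restricted to the fixed locus; we call this torus localisation. For a conic constructible function $f$ put
\[
\hat f(x)=\int_{\langle x,y\rangle=0}f(y)-\int_{\langle x,y\rangle=1}f(y).
\]
Let $g\in K$ have finite order. By the Lefschetz formula, the trace of $g$ on the stalks of $\fF(A)$ is, as a function on $\Lg_1^g$, the transform of the trace function of $A$ on $\Lg_{-1}^g$, up to a sign depending only on $\bd$. By torus localisation, parabolic restriction acts on invariant functions as ordinary restriction to the Levi subspace.

We quote two classifications.
\begin{itemize}
\item[(C1)] A generic element of the support of a character sheaf on $\Sym_r$ has eigenvalues of multiplicity at most two~\cite{CVX1}.
\item[(C2)] Consider the cyclic quiver without a form, with dimension vector $k\delta$. The character sheaves whose support contains an invertible element are the sheaves $\IC(L_\nu)$, where $L_\nu$ is an irreducible representation of $S_k$. On the invertible locus they are pulled back by $x\mapsto x^m$ from the summands of the Grothendieck--Springer sheaf of $\mathfrak{gl}_k$. See~\cite{L2,L3} and~\cite[\S4]{X}.
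\end{itemize}

\section{Nilpotent orbits and the zigzag operators}\label{sec-nilp}

\subsection{Diagrams and component groups}
Consider a Jordan block of a nilpotent $y\in\Lg_{-1}$, of length $j$ and with generator of degree $g$. Its \emph{position} is $p=2g-j+1-c\in\bZ/2m$. The dual block has position $-p$. A \emph{site} is a pair of integers
\[
(p,j),\qquad 0\leq p\leq m,\quad j\geq0,\quad p+j+c\text{ odd},
\]
and $j$ is its \emph{height}. The lines $p=0$ and $p=m$ are the two \emph{ends}. Sites on them are \emph{boundary} sites and the others are \emph{interior}. An end is \emph{odd} or \emph{even} according to the parity of the heights of its sites.

Nilpotent orbits are indexed by \emph{diagrams} $T$, that is, finite multisets of sites of positive height (compare~\cite[\S3]{LVX}). An interior site stands for a block together with its dual. A boundary site stands for one self-dual block. The reductive centraliser has a general linear factor for each occupied interior site and an orthogonal factor for each occupied boundary site. Orbital complexes are therefore indexed by \emph{signed diagrams}, in which each occupied boundary site carries a sign. Each self-dual block inherits the sign of its site. Let $z_p$ be the product of the signs of all blocks at the end $p$.

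Let $\Phi(T)$ be the sum of the squares of the lengths of all Jordan blocks. It is strictly smaller on the boundary of an orbit than on the orbit.

\subsection{Charges}
A \emph{charged diagram} $\pi$ is a signed diagram with an auxiliary sign $\gamma_p$ for each even end $p$. We write $\IC(\pi)$ for the orbital complex, which does not depend on the $\gamma_p$. List the $N$ blocks at an end by increasing length, with signs $s_1,\ldots,s_N$. The \emph{charge} of the $r$-th block is
\begin{equation}\label{charge}
(-1)^{N-r}s_r\quad\text{at an odd end},\qquad \gamma_p(-1)^rs_r\quad\text{at an even end}.
\end{equation}
Thus the charges at each boundary site form an alternating word, and there is no other constraint. Let $\kappa_p$ be the sum of the charges at the end $p$, increased by $\gamma_p/2$ if the end is even. Put $k_p=\lceil\kappa_p\rceil$. Then
\begin{equation}\label{zk}
z_p=(-1)^{k_p(k_p-1)/2}.
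\end{equation}

\subsection{The operators}
Fix $\beta=(\beta_0,\beta_m)\in\{\pm1\}^2$. We attach to each site of $\pi$ a word in the symbols $\up,\dn$.
\begin{itemize}
\item At an interior site of positive height and multiplicity $\mu$, the word is $(\up\dn)^\mu$.
\item At a boundary site $(p,j)$ with $j>0$, it is the word of charges, with $\beta_p$ written as $\up$ and $-\beta_p$ as $\dn$.
\item At a site of height $0$ it is $\dn$, except that it is empty at an end with $\gamma_p=\beta_p$.
\end{itemize}
The entries of these words are called \emph{particles}. They form a poset. Each word increases from left to right, and particles at different sites are compared by
\[
(p,j)>(p',j')\iff j-j'\geq|p-p'|.
\]
The score $\sco(I)$ of a set of particles is the number of $\up$ minus the number of $\dn$. The score of the whole poset is
\[
H_\beta=\beta_0\kappa_0+\beta_m\kappa_m-m/2.
\]
Put
\[
\ve_\beta(\pi)=\max\{\sco(I)\mid I\text{ a lower ideal}\},\qquad\varphi_\beta=\ve_\beta-H_\beta.
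\]
Call an ideal optimal if it attains the maximum. Optimal ideals are closed under union and intersection.

A \emph{path} is a function $P:\{0,\ldots,m\}\to\bZ$ with steps $\pm1$ and $p+P(p)+c$ odd. Its local maxima and minima, endpoints included, are its \emph{peaks} and \emph{valleys}. The straight pieces between them are its \emph{slopes}.

\smallskip\noindent\textbf{The operator $e_\beta$.} Suppose $\ve_\beta(\pi)>0$. Let $P$ be the lowest path lying weakly above the smallest optimal ideal. At each peak delete the initial $\up\dn$ (interior site) or the initial $\up$ (boundary site). At each valley append $\up\dn$ (interior site) or $\dn$ (boundary site).

\smallskip\noindent\textbf{The operator $f_\beta$.} Suppose $\varphi_\beta(\pi)>0$. Let $P$ be the highest path lying weakly below the complement of the largest optimal ideal. At each valley delete the final $\up\dn$ or $\dn$. At each peak insert an initial $\up\dn$ or $\up$.

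\smallskip
At an interior site of height $0$ we identify $\dn$ with $\dn\up\dn$. This changes neither $\ve_\beta$ nor the complement of the largest optimal ideal. A move at a boundary site of height $0$ changes $\gamma_p$.

\begin{lemma}\label{crystal}
The operators $e_\beta$ and $f_\beta$ are well defined and mutually inverse. The operator $f_\beta$ adds $1$ to $\ve_\beta$, $\delta$ to $\bd$, and $\beta$ to $(\kappa_0,\kappa_m)$.
\end{lemma}

\begin{proof}
Suppose $\ve=\ve_\beta(\pi)>0$ and let $I$ be the smallest optimal ideal. Then
\begin{equation}\label{upper}
\text{every non-empty upper subset of $I$ has positive score.}
\end{equation}
So each maximal element of $I$ is an $\up$ which begins its word. These elements sit at the peaks of $P$. Every other word on or below $P$ lies entirely in $I$.

We first show $P\geq0$. Otherwise consider a maximal interval on which $P\geq0$, and assume by symmetry that it does not contain $m$. Only boundary sites of positive height and interior peaks contribute positively to the score, each at most $1$. From such a site $(p,j)$ go down to $(p+j,0)$. We reach distinct interior sites in the interval, each contributing $-1$. Hence $\sco(I)\leq0$, a contradiction.

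Consider a site of $P$ which is not a peak and lies below only one peak. If its word ended in $\dn$, the elements of $I$ weakly above this $\dn$ would have score $0$, against~\eqref{upper}. So the slopes are empty away from their endpoints, and the word at a boundary valley stays alternating when $\dn$ is appended. Thus $\pi'=e_\beta\pi$ is defined.

Let $I'$ be obtained from $I$ by removing its maximal elements and adding the new $\up$ at each interior valley. It is an ideal for $\pi'$ of score $\ve-1$. We claim that it is the largest optimal ideal. Since $\sco(L)+\sco(I')=\sco(L\cap I')+\sco(L\cup I')$, it suffices to consider ideals $L$ comparable with $I'$.

Let $L\subset I'$ contain exactly $k$ of the new $\up$, and let $L_0$ be the rest of $L$. The positions of these $k$ valleys cut $I\setminus L_0$ into $k+1$ parts, each containing a peak. Each part is an upper subset of $I$. Indeed, if two comparable elements of $I$ are on opposite sides of a valley, the smaller one lies below that valley. By~\eqref{upper}, $\sco(L_0)\leq\ve-k-1$, so $\sco(L)\leq\ve-1$.

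Let $L\supsetneq I'$. Each particle of $L\setminus I'$ is weakly above the new $\dn$ of some valley, and the valleys below it are consecutive. Divide $L\setminus I'$ according to the maximal runs of consecutive valleys whose new $\dn$ belongs to $L$. Consider a run of $k$ valleys, and let $M$ be the set of old particles in its part. Then $I\cup M$, together with the deleted $\dn$ at the $k-1$ peaks inside the run, is an ideal for $\pi$. So $\sco(M)\leq k-1$, the part has negative score, and $\sco(L)<\ve-1$. This proves the claim.

The minimal elements outside $I'$ are the new $\dn$. Hence $f_\beta\pi'=\pi$. The same argument, with the order reversed and $\up,\dn$ exchanged, shows that $f_\beta$ is well defined and $e_\beta f_\beta=\mathrm{id}$; here $P\geq0$ is automatic. The change in $\kappa$ is clear. The dimension vectors of the blocks at the peaks minus those at the valleys telescope to $\delta$.
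\end{proof}

A charged diagram is a \emph{core} if $\ve_\beta=0$ for all four $\beta$.

\section{Character sheaves}\label{sec-cs}

\subsection{Central characters and twists}
The element $-1\in K$ acts on $\IC(\pi)$ by $z_0z_m$. Let $\theta\in K$ act on $V_i$ by $e^{2\pi\sqrt{-1}(i-c/2)/m}$. Rotation of $\Lg_{\pm1}$ through the angle $\pm2\pi/m$ agrees with the action of $\theta$. Transport along this rotation therefore defines a natural automorphism of monodromic equivariant complexes, the \emph{twist}. It is compatible with $\fF$.

Let $h$ be the cocharacter of a graded $\mathfrak{sl}_2$-triple through a nilpotent $y$. The element $\theta h(e^{\pi\sqrt{-1}/m})$ centralises $y$ and acts on a block of position $p$ by $e^{\pi\sqrt{-1}p/m}$. So the twist of $\IC(\pi)$ is $z_m$.

\subsection{Supports of character sheaves}
The \emph{spectrum} of $x\in\Lg_1$ is the multiset of non-zero eigenvalues of $x^m$ on $V_0$. Let $\Omega_0$ be a disc centred at $0$, and let $\Omega_1,\ldots,\Omega_s$ be small disjoint discs outside it. Consider the $x$ with $r_l$ points of the spectrum in $\Omega_l$ for $l\geq1$, and all others in $\Omega_0$. Choose an $m$-th root on each $\Omega_l$, $l\geq 1$. Decomposition into generalised eigenspaces identifies this open substack of $[\Lg_1/K]$ with an open substack of
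\[
[\Lg_1(\bd')/K']\times\prod_l[\Sym_{r_l}/O_{r_l}],\qquad\bd'=\bd-\textstyle\sum_lr_l\delta.
\]
Here $\Lambda$ corresponds to the product of the analogous varieties. On each factor $\on{tr}(y)$ and $\on{tr}(xy)$ vanish on $\Lambda$. So an object of $\cC_\bd$ is locally constant under dilations of each factor and scalar translations of each $\Sym_{r_l}$. It thus extends uniquely to a perverse sheaf on the product with nilpotent singular support, which we call its \emph{local model}. Passing to local models is exact and commutes with intermediate extension.

\begin{lemma}\label{ranktwo}
Exactly one character sheaf on $\Sym_2$ is supported on the matrices with a double eigenvalue. Up to shift it is the direct image of the constant sheaf on the variety of pairs consisting of a matrix and an isotropic eigenline.

Split the generic local system of any equivariant perverse sheaf on $\Sym_2$ with nilpotent singular support according to the characters of the stabiliser $O_1\times O_1$. On the part $(\omega,\omega)$ the half twist $T$ satisfies $(T-\omega)^2=0$. On the parts $(\pm,\mp)$ the full twist is $-1$.
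\end{lemma}

\begin{proof}
The nilpotent cone is $\{uv=0\}$, with $SO_2$ acting by the weights $\pm2$. There are four orbital complexes. The two at the origin transform into the constant sheaf and its twist by $\det$, with $T=1$ and $T=-1$. The sum of the constant sheaves on the axes transforms into the sheaf of the statement. The fourth has non-trivial central character, and its transform has full support.

The full twist is the monodromy $\mu$ under dilation. If $-1$ acts trivially, then $\mu=1$ on the open orbit and on sheaves supported at the origin. So $(\mu-1)^2=0$, and the composition factors give $(T-\omega)^2=0$. If $-1$ acts by $-1$, there is no composition factor at the origin, and $\mu$ is the action of $h(-1)=-1$.
\end{proof}

For $\bd=\delta$ the invertible locus is an $O_1$-gerbe over $\bC^*$. For $\omega=\pm$ let $\cE_\omega$ be the rank one local system on it with central character $\omega$ and trivial twist. We call $\omega$ a \emph{colour}. For $\bd=2\delta$ let $\Delta$ be the direct image of the constant sheaf on the variety of pairs $(x,A)$, with $x$ invertible and $A$ an $x$-stable graded Lagrangian. Its local model is the first sheaf of Lemma~\ref{ranktwo}. Its parabolic restriction is, up to shift, constant with stalk
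\begin{equation}\label{resdelta}
H^*(\mathrm{pt})\oplus H_c^*(\bC)=\bC\oplus\bC[-2].
\end{equation}

Let $B$ be a bi-orbital complex with dimension vector $\bd-(2k+n)\delta$, where $n=n_++n_-$. Let $\nu$ be a partition of $k$ and let $D_\pm$ be $\cH_{n_\pm}$-modules. Let $Z\subset\Lg_1$ be the locus where the spectrum consists of $k$ double and $n$ simple points. Let $\tilde Z\to Z$ be the covering which gives $n_\pm$ of the simple points the colour $\pm$. It fibres over a space of coloured configurations in $\bC^*$, and it carries the complex
\begin{equation}\label{model}
\big(\fF(B)\boxtimes\Delta^{\boxtimes k}\boxtimes\cE_+^{\boxtimes n_+}\boxtimes\cE_-^{\boxtimes n_-}\big)\otimes M,\qquad
M=L_\nu\otimes D_+\otimes D_-\otimes\on{sgn}_{n_-}\otimes\on{lk}.
\end{equation}
Here $M$ is a local system on the configuration space, and $\on{lk}$ is the square root of the resultant of the points of the two colours. We write $\cF(B,\nu,D_+,D_-)$ for the intermediate extension of the direct image of~\eqref{model} on $Z$, shifted to be perverse.

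\begin{proposition}\label{labels}
Every character sheaf is $\cF(B,\nu,D_+,D_-)$ for a unique quadruple with $D_\pm$ simple.
\end{proposition}

\begin{proof}
Let $\cF$ be a character sheaf. Take its local model at a generic spectrum of its support, with one small disc for each point. The points can be moved independently, so all spectra with the same multiplicities occur. The local model is supported where the first component is nilpotent and each other component has one eigenvalue. By (C1) the multiplicities are at most two. Thus $\cF$ is the intermediate extension from some $Z$.

On $Z$ it is a locally constant family of perverse sheaves over the configuration space. As $\cF$ is simple, the fibre equals its socle, and monodromy permutes the isotypic components transitively. By Lemma~\ref{ranktwo}, $\cF|_Z$ has the form~\eqref{model} for a unique $B$, unique $n_\pm$ and a unique irreducible local system $M$. It remains to find $M$.

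Apply parabolic restriction for an isotropic subspace of dimension $k\delta$. Consider the open part of the support which lies in $Z$ and on which the general linear component is invertible. By~\eqref{resdelta}, the top perverse cohomology there is~\eqref{model} with $\Delta$ replaced by the constant sheaf. This is simple, so it is the restriction of one character sheaf on the Levi subspace. By (C2) that sheaf is $\IC(L_\nu)\boxtimes\cF'$. Hence $M=L_\nu\otimes M'$, where $M'$ belongs to $\cF'$, and we may assume $k=0$.

By Lemma~\ref{ranktwo}, $M\otimes\on{lk}$ has no monodromy where two points of different colours collide. It therefore extends to the product of the two configuration spaces and is an external product. The same lemma gives the quadratic relations. That the eigenvalues of the $Y_r$ are $\pm1$ is shown in the next paragraph.
\end{proof}

Taking the local model with $s=r_1=1$ and restricting to a point of $\Sym_1$ gives, after a shift, an exact functor $E:\cC_{\bd+\delta}\to\cC_\bd$. Write $E=\bigoplus E_{\omega,w}$, where $\omega$ is the character of $O_1$ and $w$ is the generalised eigenvalue of the monodromy of the outer point around $\Omega_0$. If $\fF\IC(\pi')$ is a composition factor of $E_{\omega,w}\fF\IC(\pi)$, comparison of central characters and twists gives
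\begin{equation}\label{ratios}
\omega=\frac{z_0z_m(\pi)}{z_0z_m(\pi')},\qquad w=\frac{z_m(\pi)}{z_m(\pi')}.
\end{equation}
On $M$ the loop of an outermost point of colour $\omega$ acts by $(-1)^{n-1}Y_{n_\omega}$. Iterating $E$ shows that all $Y_r$ have eigenvalues $\pm1$. Since $E$ commutes with intermediate extension,
\begin{equation}\label{branch}
E_{+,w}\cF(B,\nu,D_+,D_-)=\cF(B,\nu,e_iD_+,D_-),\qquad i=(-1)^{n-1}w,
\end{equation}
and likewise for the other colour. This holds also for non-simple $D_\pm$, whenever the sheaf belongs to $\cC_{\bd+\delta}$.

\subsection{The correspondence}

\begin{theorem}\label{main}
Let $\pi$ be a charged diagram. Apply operators $e_\beta$ in any order until a core $\pi_0$ is reached, so that
\[
\pi=f_{\beta^{(n)}}\cdots f_{\beta^{(1)}}\pi_0.
\]
With $k_p=k_p(\pi_0)$, put
\[
\omega(\beta)=(-1)^{k_0+k_m}\beta_0\beta_m,\qquad i(\beta)=(-1)^{k_m}\beta_m.
\]
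Then $\fF\IC(\pi_0)=\cF(B,\nu,\one,\one)$ for some $B$ and $\nu$, and
\[
\fF\IC(\pi)=\cF(B,\nu,D_+,D_-).
\]
Here $D_\omega$ is obtained from $\one$ by applying $\tilde f_{i(\beta^{(r)})}$ for those $r$ with $\omega(\beta^{(r)})=\omega$, in increasing order of $r$. Moreover $\ve_{i(\beta)}(D_{\omega(\beta)})=\ve_\beta(\pi)$ for all $\beta$.
\end{theorem}

The proof occupies Sections~\ref{sec-fock} and~\ref{sec-proof}. The pair $(B,\nu)$ is determined in Theorem~\ref{cores}. If the dimension vector of $\pi_0$ has an entry less than $2$, then $\nu=\emptyset$ and $B=\IC(\pi_0)$. This covers all character sheaves with full support.

\begin{corollary}\label{cyclo}
Let $\pi_0$ be a core with label $(B,\nu,\one,\one)$, and let $D_\pm$ be simple. Then $\cF(B,\nu,D_+,D_-)$ is a character sheaf if and only if, for both colours $\omega$, the module $D_\omega$ is killed by
\[
\prod_{\omega(\beta)=\omega}\big(Y_1-i(\beta)\big)^{m/2-\beta_0\kappa_0-\beta_m\kappa_m},\qquad\kappa=\kappa(\pi_0).
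\]
\end{corollary}

\begin{proof}
The indices of a given colour are $\beta$ and $-\beta$, and $i(-\beta)=-i(\beta)$. The operator $f_\beta$ raises $H_\beta$ by $2$, lowers $H_{-\beta}$ by $2$, and fixes the other two. So $\varphi_\beta>0$ is the inequality of (H2).
\end{proof}

This polynomial has degree $m$, so the $D_\omega$ are modules for Hecke algebras of the groups $G_{m,1,n_\omega}$. For cuspidal sheaves such relations were found in~\cite{VX1,VX2} from nearby cycles and $b$-functions.

\subsection{Cuspidal character sheaves}
For each $\kappa=(\kappa_0,\kappa_m)$ there is one \emph{staircase} $\pi_\kappa$ with these charges. It has no interior blocks. At each end the lowest $\lfloor|\kappa_p|\rfloor$ sites of positive height are singly occupied, and all charges there, as well as $\gamma_p$, have the sign of $\kappa_p$. So the blocks have lengths $1,3,5,\ldots$ or $2,4,6,\ldots$ and alternating signs, as in Lusztig's cuspidal local systems~\cite{L1}. If $|\kappa_0|+|\kappa_m|\leq m/2$, some $V_i$ is zero and $\IC(\pi_\kappa)$ is bi-orbital. Otherwise some $H_\beta$ is positive and $\pi_\kappa$ is not a core.

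By~\cite[Theorem B]{LTVX}, the generic local model of a cuspidal character sheaf is a sum of products of cuspidal bi-orbital sheaves. The cuspidal bi-orbital complexes are the bi-orbital complexes attached to staircases~\cite{LVX}.

\begin{corollary}\label{cusp}
The character sheaf $\fF\IC(\pi)$ is cuspidal if and only if the core of $\pi$ is a staircase. Thus the orbit and local system of the cuspidal sheaf $\cF(\IC(\pi_\kappa),\emptyset,D_+,D_-)$ are obtained by applying to $\pi_\kappa$ the operators $f_\beta$ along any crystal paths from $\one$ to $D_+$ and $D_-$.
\end{corollary}

\begin{proof}
The condition is necessary by the results just quoted, since $\Delta$ is induced. Conversely, $E$ commutes with parabolic induction, because an isotropic invariant subspace cannot involve a simple point of the spectrum. If $\cF(B,\emptyset,D_+,D_-)$ is a summand of an induced complex, applying $E^n$ shows that $\fF(B)$ is a constituent of one. It is then a summand of the induction of a character sheaf, by the decomposition theorem.
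\end{proof}

\begin{example}
Let $m=2$ and $c=1$, the case of $(Sp_{2n},GL_n)$. Start from the empty diagram with $\gamma_0=\gamma_2=-1$, and let $\beta=(+,+)$. The first application of $f_\beta$ uses the path of heights $0,1,0$ and gives the zero orbit for $Sp_2$. The second uses the heights $2,1,2$ and gives one block of length $2$ at each end, both with sign $-$. So this orbital complex for $Sp_4$ has a Fourier transform with full support, attached to the two-dimensional module $D_+=\tilde f_+^2\one$.
\end{example}

\begin{example}
Let $m=4$, $c=0$, $\kappa=(2,0)$ and $\beta=(-,+)$. Two applications of $f_\beta$ to $\pi_\kappa$ use the paths $1,0,1,0,1$ and $1,2,1,2,3$. The result has the interior site $(1,2)$ and the boundary sites $(0,1),(0,3),(4,1),(4,3)$, with signs $+,+,-,+$. It is an orbit of Jordan type $3^22^21^2$ for the unstable grading of $\mathfrak{so}_{12}$ with $\bd=(4,3,2,3)$. Its Fourier transform is the cuspidal sheaf $\cF(\IC(\pi_\kappa),\emptyset,\one,\tilde f_+^2\one)$.
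\end{example}

\section{The Grothendieck group}\label{sec-fock}

\subsection{Clifford operators}
Let $\bU$ be the vector space with basis $[T]$, where $T$ runs over the diagrams of all dimension vectors. It is graded dual to the space of invariant functions on the nilpotent cones. For $g\in\bZ/m$ and $k>0$, let $Q_{g,k}$ be the operator which adds the hyperbolic sum of the block with generator degree $g$ and length $k$ and its dual. Put $Q_{g,0}=1$ and $Q_{g,k}=0$ for $k<0$. These operators generate a polynomial ring $R$, with one variable for each site of positive height. The $R$-module $\bU$ is free on the multiplicity-free sums of self-dual blocks.

A \emph{letter} is a pair $a=(p,j)$ with $p\in\{0,m\}$, $j\in\bZ$ and $p+j+c$ odd. We call $j=j_a$ its length. Put
\[
g(a)=\tfrac12(p+j+c-1)\in\bZ/m,\qquad a-2r=(p,j-2r),\qquad Sa=(m-p,j+m).
\]
A letter of positive length is a self-dual block, with generator degree $g(a)$ and socle degree $c-g(a)$. The letters with a given $g(a)$ form one $S$-orbit. For letters at the same end put
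\[
Q(a,b)=Q(b,a)=Q_{g(a),(j_a+j_b)/2}.
\]

Let $O=\bC[[t]]$, graded modulo $m$ by $\deg t=-1$. A \emph{lattice} is a graded free $O$-module $L$ of finite rank with a non-degenerate symmetric $\bC((t))$-valued form, whose residue on $L[t^{-1}]$ pairs the degrees $i$ and $c-i$. If $L$ is integral, with dual $L^\#$, then the action of $t$ on $L^\#/L$ defines a basis vector $[L]\in\bU$. Every basis vector arises in this way. If $L$ is not integral put $[L]=0$. A letter $a$ defines a lattice $Oe_a$ with $(e_a,e_a)=t^{j_a}$ and $\deg e_a=g(a)-j_a$.

For lattices $M$ and $L$, with $L$ integral, put
\[
\psi_M[L]=\int[N].
\]
The integral is over the lattices $N\subset M[t^{-1}]\perp L[t^{-1}]$ which meet the second summand in $L$ and project onto $M$. An integral such $N$ is the graph of a graded map $u:M\to L^\#/L$. For large $l$, the image of $N$ in $(t^lM)^\#/t^lM\perp L^\#/L$ is an isotropic submodule $A$ determined by $u$, and $N^\#/N=A^\perp/A$. So $\psi_M$ is a well-defined operator on $\bU$. Write $\psi_a=\psi_{Oe_a}$.

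For $r>0$ let $\partial_{r,g}[T]=\int[A^\perp/A]$, where $A$ runs over the graded isotropic submodules which are single blocks of length $r$ and socle degree $c-g$. This is the transpose of parabolic induction with the characteristic function of that block.

\begin{lemma}\label{clifford}
{\rm(i)} The $\psi_a$ are $R$-linear. We have $\psi_a[\emptyset]=0$ if $j_a<0$ and $\psi_a[\emptyset]=[\emptyset]$ if $j_a=0$. If $j_a>0$ and $T$ has no longer block at the end of $a$, then $\psi_a$ adds the block $a$ to $T$.

{\rm(ii)} Operators at different ends commute. At the same end, $\psi_a\psi_b+\psi_b\psi_a=2Q(a,b)$.

{\rm(iii)} The commutator $[\partial_{r,g},\psi_a]$ is $\psi_{a-2r}$ if $g=g(a)$, and zero otherwise.
\end{lemma}

\begin{proof}
(i) A hyperbolic summand of $T$ carries a torus of isometries, and localisation gives $R$-linearity. So let $L=\perp Oe_b$. The action $t\mapsto s^2t$, $e_b\mapsto s^{j_b}e_b$, $e_a\mapsto s^{j_a}e_a$ of $\bC^*$ permutes the lattices $N$ and preserves $[N]$. For a fixed $N$, the vector $u(e_a)$ is a combination of the $t^{(j_a-j_b)/2}e_b$ with $b$ at the end of $a$ and $j_b>j_a$. This proves (i).

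(ii) We have $\psi_a\psi_b=\int\psi_M$, over the lattices $M$ which meet $\bC((t))e_b$ in $Oe_b$ and project onto $Oe_a$. Use the same action of $\bC^*$. If the ends differ or $j_a\geq j_b$, the only fixed lattice is $M_0=Oe_a\perp Oe_b$. Otherwise the fixed lattices have Gram matrices
\[
\begin{pmatrix}(1+\xi^2)t^{j_a}&\xi t^{(j_a+j_b)/2}\\ \xi t^{(j_a+j_b)/2}&t^{j_b}\end{pmatrix},\qquad\xi\in\bC.
\]
For $\xi^2\neq-1$, a set of Euler characteristic $-1$, the lattice is isomorphic to $M_0$. For the other two values it is hyperbolic. For a hyperbolic $M$, localisation forces $u=0$, so $\psi_M=Q(a,b)$. This proves the relation for $a\neq b$. For $a=b$ the lattice $M_0$ is hyperbolic.

(iii) We have $\partial_{r,g}\psi_a[L]=\int[N']$, over pairs $N\subset N'$ with $N$ as above and $N'/N$ the given block. Fix $N'$, and write $N'=L'\oplus Ov$ with $L'=N'\cap L[t^{-1}]$. Scaling $v$ permutes the possible $N$, and a fixed one has the form $L\oplus Ot^lv$. Since $N'/N$ is indecomposable, either $l=0$, or $L'=L$ and $l=r$. The first case contributes $\psi_a\partial_{r,g}[L]$. The second occurs when $g=g(a)$ and contributes $\psi_{a-2r}[L]$.
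\end{proof}

In particular the $\partial_{r,g}$ act on $R$ by derivations. Define an $R$-linear substitution by $\mathbf Q\psi_a=\sum_{k\geq0}Q_{g(a),k}\psi_{a-2k}$. Such sums are finite on each vector of $\bU$. The substitution $\mathbf Q$ is unitriangular and commutes with $S$. It is self-adjoint for the constant form which pairs $(p,j)$ with $(p,-j)$. So the operators $\psi'_a=\mathbf Q^{-1/2}\psi_a$ are free fermions:
\[
\psi'_{p,j}\psi'_{p,j'}+\psi'_{p,j'}\psi'_{p,j}=2\delta_{j+j',0}.
\]
They identify $\bU$ with the tensor product of $R$ and two Fock spaces. Under the even Clifford algebra, the Fock space of an even end is irreducible, and that of an odd end is the sum of two non-isomorphic irreducible modules. A \emph{sector} of $\bU$ is the part in which the number of blocks at each odd end has a prescribed parity.

Put $J=\sum_j\psi'_{0,j}\psi'_{m,m-j}$. Then
\begin{equation}\label{Jrel}
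J\psi_a+\psi_aJ=2\psi_{Sa}.
\end{equation}
The commutator with $\partial_{r,g}$ acts on the $\psi'_a$ by a matrix which is skew for the constant form and commutes with $S$. Hence $J$ commutes with $\partial_{r,g}$.

\subsection{Splitting off an eigenvalue}
Let $x_1$ be an invertible element of $\Lg_1(\delta)$. On Euler characteristics $E$ is given by
\begin{equation}\label{Efun}
\widehat{Ef}(x')=\hat f(x'\oplus x_1)
\end{equation}
for all $x'$ with small spectrum. Let $X:\bU\to\bU$ be the transposed operator.

\begin{proposition}\label{rigid}
The operator $X$ is a non-zero constant times $J\circ(-1)^{\dim}$.
\end{proposition}

\begin{proof}
We call a letter \emph{long} if its length is large enough compared with the other data in a statement. A sum $\sum\psi_bv_b$ over long letters determines the $v_b$. Let $\cA_n$ be the space of $R$-linear operators $W$ of degree $n\delta$ which commute with all $\partial_{r,g}$ and have the following property: for each $v$ and each long $a$, every diagram in $W\psi_av$ has a block of length at least $j_a$.

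\smallskip\noindent\emph{Step 1. $X$ and $J$ belong to $\cA_1$.}
For $J$ use~\eqref{Jrel}. By~\eqref{Efun}, $E$ commutes with restriction to Levi subspaces, so $X$ is $R$-linear. An isotropic graded subspace stable under $x'\oplus x_1$ lies in the first summand. So $E$ commutes with parabolic induction, and $X$ with $\partial_{r,g}$.

Finally, let $A$ be an orbital complex. If $(x',y')$ is in the singular support of $E\fF(A)$, with $x'$ small, then $(x'\oplus x_1,y'\oplus0)$ is in that of $\fF(A)$. So $y'\oplus0$ is in the support of $A$. Hence every orbit in $X[T]$ contains $T\oplus0$ in its closure, and has a block as long as any block of $T$.

\smallskip\noindent\emph{Step 2. For $W\in\cA_n$ and each end $p$ there are $W^p_k\in\cA_{n-k}$ such that}
\begin{equation}\label{expand}
W\psi_a=\sum_{k\geq0}\psi_{S^ka}W_k^p\qquad\text{\emph{for all letters $a$ at the end $p$.}}
\end{equation}
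Fix $v$. For long $a$, each diagram in $W\psi_av$ has exactly one long block, which must be self-dual. So $W\psi_av=\sum_{j_b\geq j_a}\psi_bv_b$, with $v_b$ of bounded dimension. Take $r$ above a bound independent of $a$, so that $\partial_{r,g}$ kills $v$ and all $v_b$. Apply $\partial_{r,g}$ and use Lemma~\ref{clifford}(iii). With $g\neq g(a)$ and $a-2r$ still long, we find that $v_b=0$ unless $b=S^ka$. With $g=g(a)$ and $r$ arbitrarily large, we find
\[
W\psi_{a-2r}v=\sum_k\psi_{S^k(a-2r)}v_{S^ka}.
\]
So $v_{S^ka}$ is independent of the long letter $a$, and $W_k^pv=v_{S^ka}$ satisfies~\eqref{expand}. By uniqueness of the coefficients, $W_k^p$ is $R$-linear and commutes with the $\partial_{r,g}$.

To check the last property of $W_k^p$, let $b$ be long for $v$. As $m\geq2$, we can choose a much longer $a$ at the end $p$ with $g(a)\neq g(b)$. Lemma~\ref{clifford}(ii) gives
\[
\sum_k\psi_{S^ka}W_k^p\psi_bv=\pm\sum_{l\geq0}\psi_{S^lb}W_l^{p'}\psi_av+2Q(a,b)Wv,
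\]
where $p'$ is the end of $b$, and the last term is absent if $p\neq p'$. The total dimension is less than $2j_a$, so the block $S^ka$ cannot occur in a hyperbolic summand. Taking its coefficient therefore commutes up to sign with each $\psi_{S^lb}$. We obtain $W_k^p\psi_bv\in\sum_{l\geq0}\psi_{S^lb}\bU$, as required.

\smallskip\noindent\emph{Step 3. $\cA_n=0$ for $n<0$, and $\cA_0$ consists of the operators which are scalar on each sector.}
Use~\eqref{expand} to move $W$ through $\psi_{a_1}\cdots\psi_{a_N}[\emptyset]$. An operator of negative degree kills $[\emptyset]$, which gives the first claim. For $n=0$ the vector is multiplied by a scalar which depends only on the ends of the $a_l$. By Lemma~\ref{clifford} and $R$-linearity it depends only on the sector.

\smallskip\noindent\emph{Step 4. $\cA_1=J\cA_0$.}
Let $W\in\cA_1$. Only $k=0,1$ occur in~\eqref{expand}. By~\eqref{Jrel} we can subtract an element of $J\cA_0$ and assume $W_1^0=0$. We show that $W=0$.

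For $a$ at the end $0$ write $W_0^0\psi_a=\psi_aW'+\psi_{Sa}W''$. Then
\[
Q(a,a)W=W\psi_a^2=Q(a,a)W'+\psi_a\psi_{Sa}W''.
\]
Taking $a$ long gives $W'=W$ and $W''=0$. So $W$ commutes with all products $\zeta=\psi_a\psi_{a'}$ at the end $0$. Take distinct $a,a'$ of positive length and a long letter $b$ at the end $m$. Commuting~\eqref{expand} for $b$ with $\zeta$ gives
\[
\psi_b[W_0^m,\zeta]+2\big(Q(Sb,a)\psi_{a'}-Q(Sb,a')\psi_a\big)W_1^m=0.
\]
The three terms involve different long blocks, and $\psi_a$ is injective. So $W_1^m=0$, and as before $W$ commutes with the even products at the end $m$.

By Schur's lemma $W$ acts on each sector as an element $w\in R$ of degree $\delta$, and $\partial_{r,g}w=0$ for all $r,g$. If $w\neq0$, let $Q_{g,r}$ be a variable of greatest length in $w$. Then $\partial_{r,g}w$ is $1$ or $2$ times the partial derivative with respect to $Q_{g,r}$, a contradiction.

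\smallskip\noindent\emph{Step 5.}
Thus $X=J\circ C$ with $C$ scalar on each sector. Since $E$ preserves the constant sheaf, the zero orbit has coefficient $1$ in $X[T]$ whenever $T$ is a zero orbit. Each sector contains such a vector $\psi_{a_1}\cdots\psi_{a_N}[\emptyset]$, with $N\leq2$ letters of length one at distinct odd ends. By~\eqref{Jrel}, the coefficient of the zero orbit in its image under $J$ is $(-1)^N$ times that in $J[\emptyset]$. As $N\equiv\dim V\bmod2$ on the sector, the proposition follows.
\end{proof}

\subsection{Local systems}
Let $\bV$ be the graded dual of the complexified Grothendieck group of orbital complexes. For a signed diagram $\pi$, let $\std(\pi)\in\bV$ give the alternating sum of the multiplicities of its local system in the cohomology sheaves on its orbit. Let $L(\pi)$ be the basis dual to the $\IC(\pi)$. We say that a vector has \emph{leading term} $\pi$ if it is a non-zero multiple of $\std(\pi)$ plus terms with strictly larger $\Phi$. Then $L(\pi)$ has leading term $\pi$. Both bases are homogeneous for the grading by $(z_0,z_m)$.

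Send $[T^+]\otimes[T^-]$ to the trace of the involution $(1,-1)$ on the stalk at $T^+\perp T^-$. On a hyperbolic summand $-1$ lies in a torus of the centraliser, so this defines a map $\bU\otimes_R\bU\to\bV$. Put
\[
A_a^s=\tfrac12(\psi_a\otimes1+s\cdot1\otimes\psi_a),\qquad s=\pm1.
\]
Apply to $[\emptyset]\otimes[\emptyset]$ the operators $A_a^s$ for the signed blocks of $\pi$, in order of increasing length, and the variables of $R$ for its interior sites. The result maps to $\std(\pi)$, because the diagonal sign matrices surject onto the component group. The two sides have the same graded dimension, so the map is an isomorphism. At one end we have
\begin{equation}\label{Arel}
A_a^sA_b^{s'}+A_b^{-s'}A_a^{-s}=\delta_{s,s'}Q(a,b).
\end{equation}

Let $\bF$ be the direct sum of copies of $\bV$, one for each choice of the parities of $k_p$ at the even ends. It has bases $\std(\pi)$ and $L(\pi)$ indexed by charged diagrams. For an odd end let $\det_p$ reverse all signs at that end. Define operators $\Psi_a^\sigma$ on $\bF$, for $\sigma=\pm1$, as follows. At an odd end $\Psi^\sigma_a=A_a^\sigma\det_p$. At an even end $\Psi_a^\sigma$ acts as $A_a^{(-1)^{k_p}\sigma}$ and changes the parity of $k_p$. Finally multiply the operators at the end $m$ by $(-1)^{k_0}$.

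By~\eqref{Arel}, the only non-zero anticommutators are
\[
\Psi_a^+\Psi_b^-+\Psi_b^-\Psi_a^+=Q(a,b),\qquad a,b\text{ at the same end}.
\]
The conventions~\eqref{charge} have the following meaning. Up to sign, $\std(\pi)$ is obtained from the empty diagram with the same $\gamma_p$ by applying the variables for the interior sites and then, by increasing length, the $\Psi_a^\sigma$ for the blocks $a$ of charge $\sigma$. On an empty diagram, $\Psi^\sigma_{p,0}$ changes $\gamma_p=-\sigma$ into $\sigma$ and kills $\gamma_p=\sigma$.

Put $\Psi'=\mathbf Q^{-1/2}\Psi$ and
\[
J_\beta=\sum_{j+j'=m}\Psi'^{\,\beta_0}_{0,j}\Psi'^{\,\beta_m}_{m,j'},\qquad
J_\beta^-=\sum_{j+j'=m}\Psi'^{\,-\beta_m}_{m,-j'}\Psi'^{\,-\beta_0}_{0,-j}.
\]

\begin{theorem}\label{fock}
The operators $J_\beta,H_\beta,J_\beta^-$ define a locally finite $R$-linear action of $\mathfrak{sl}_2$ on $\bF$. On the part of $\bF$ with given $\bd$ and given parities of $k_0,k_m$, the operator $J_\beta$ is a non-zero multiple of the transpose of $\fF^{-1}E_{\omega,w}\fF$, where
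\[
\omega=(-1)^{k_0+k_m}\beta_0\beta_m,\qquad w=(-1)^{k_m}\beta_m.
\]
\end{theorem}

\begin{proof}
The free fermion relations give
\[
[J_\beta,J_\beta^-]=\sum_{j+j'=m}\big(\Psi'^{\,\beta_0}_{0,j}\Psi'^{\,-\beta_0}_{0,-j}+\Psi'^{\,\beta_m}_{m,j'}\Psi'^{\,-\beta_m}_{m,-j'}-1\big).
\]
This has the same commutators with the $\Psi$ as $H_\beta$. On an empty diagram it is minus the number of particles, which is again $H_\beta$. The operator $J_\beta$ adds $(\delta,\beta)$ to $(\bd,\kappa)$. Each line $(\bd,\kappa)+\bZ(\delta,\beta)$ contains finitely many diagrams, as $\dim V$ grows at least quadratically with $\kappa$. This proves the first claim.

By Section~\ref{ssec-four}, applied to involutions which act trivially on the summand carrying $x_1$, the transpose of $\fF^{-1}E\fF$ is $\pm X\otimes1$. We have $1\otimes(-1)^{\dim}=\prod\det_p$, the product over the odd ends. So Proposition~\ref{rigid} shows that on the given part $X\otimes1$ is a non-zero multiple of $(J\otimes1)\prod\det_p$. Since $\psi_a\otimes1=A_a^++A_a^-$, this is $\pm\sum_\beta J_\beta$. By~\eqref{zk}, $J_\beta$ multiplies $z_p$ by $(-1)^{k_p}\beta_p$. Now separate the four terms by~\eqref{ratios}.
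\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

We fix $\beta$ and omit it from $e,f,\ve,\varphi,H$.

\subsection{Garnir vectors}

\begin{lemma}\label{garnir}
Let $\ve(\pi)>0$, $\pi'=e\pi$ and $s=\ve(\pi)+\varphi(\pi)$. There is a finite-dimensional $\mathfrak{sl}_2$-module $N$ whose highest weights are all at least $s$, with $s$ occurring once, and a homomorphism $N\to\bF$ which sends two weight vectors to vectors $v,v'$ with leading terms $\pi,\pi'$.
\end{lemma}

\begin{proof}
\emph{Rays.} The \emph{ray} of a letter $a$ is the segment $\rho$ of slope $\pm1$ joining the points $a$ and $Sa$ across the strip $0\leq p\leq m$. The span $M_\rho$ of $\Psi_a^\dn$ and $\Psi_{Sa}^\up$ is a two-dimensional module for the adjoint action of $\mathfrak{sl}_2$. So a $\dn$ sits at the lower endpoint of its ray, and an $\up$ at the upper endpoint. If two rays of opposite slopes meet, the anticommutator of their operators at either end is the element $Q$ attached to the meeting point.

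Let $I$ and $P$ be the ideal and the path which define $e\pi$. Take one ray for each self-dual block of $\pi$, and one ray through each slope of $P$. At a boundary peak, the ray of the slope and the ray of the initial $\up$ are counted as the same ray. Let $\Sigma$ consist of the rays of the slopes, of the boundary $\up$ in $I$, and of the boundary $\dn$ outside $I$. Let $\Sigma'$ consist of the other rays. Let $v_0$ be the empty diagram with the same $\gamma_p$ as $\pi$. It is a lowest weight vector of weight $-s_0$, where $s_0$ is the number of particles of height $0$. These particles all lie in $I$. Each interior peak accounts for two slopes, so
\[
s=\sco(I)-\sco(I^c)=|\Sigma|-|\Sigma'|-s_0.
\]
Let $N_\Sigma\subset\bigotimes_{\rho\in\Sigma}M_\rho$ be the irreducible submodule of symmetric tensors. Then
\[
N=N_\Sigma\otimes\bigotimes_{\rho\in\Sigma'}M_\rho\otimes U(\mathfrak{sl}_2)v_0
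\]
has the required highest weights.

\emph{The homomorphism.} At each end order all the rays by the height of their endpoints. Break ties compatibly with the words of $\pi$ and $\pi'$. Say that two rays of opposite slopes \emph{cross} if the two orders disagree on them. A product of operators from distinct rays is \emph{standard} if those at each end are applied in increasing order.

By Wick's formula, a product of elements $x_\rho\in M_\rho$ is a signed sum over partial matchings. Each term is the antisymmetrised product of the unmatched factors, times $\pm\frac12(x_\rho x_{\rho'}+x_{\rho'}x_\rho)$ for each matched pair. The last sign records which member of the pair comes first. The same formula defines an equivariant multilinear map $\Pi$ for any choice of a first member in every pair, transitive or not. On the basis vectors of the $M_\rho$ it can be re-expanded in standard products. The sum then runs over matchings by pairs whose chosen order is not standard, and each matched pair contributes plus or minus its anticommutator.

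For a pair in $\Sigma$ choose the order at the end $0$. For a pair with a member in $\Sigma'$ choose the order at the end where the block of such a member lies. Let $q\in R$ be the monomial of the interior part of $\pi$, with one factor removed at each interior peak. Our homomorphism sends $x\otimes v_1$ to $q\Pi(x)v_1$.

In the factors from $\Sigma'$ take the operators of the blocks of $\pi$. In $N_\Sigma$ take a weight vector, which is a signed sum of all basic tensors of its weight. With our choices, a pair with non-zero anticommutator is out of order exactly when it is a crossing pair in $\Sigma$ with both operators at the end $m$. So the image is a sum, with coefficients $\pm1$, over all \emph{markings} of the given weight. A marking chooses a point on each ray of $\Sigma$: either an endpoint, or the meeting point with a crossing ray, which is then its partner and is marked there too. The weight is the number of unpartnered upper endpoints minus the number of unpartnered lower endpoints.

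Write $h_\rho(p)$ for the height of $\rho$ at $p$, and $p_\rho$ for the marked position. The term of a marking vanishes if a marked height is negative. Otherwise it is a combination of diagrams with
\[
\Phi=\text{constant}+\sum_{\rho\in\Sigma}h_\rho(p_\rho)^2.
\]
Mark every ray which is not a slope at its own block. If the slopes are marked at the peaks we get $\pm\std(\pi)$. If they are marked at the valleys we get $\pm\std(\pi')$. It remains to show that each of these two markings is the only one of its weight with least $\Phi$.

\emph{The minimum.} Define $\lambda$ by $\lambda(0)=0$ and $\lambda(p+1)-\lambda(p)=P(p)+P(p+1)$. Let $\tau_\rho=\pm1$ be the slope of $\rho$. In $\sum\tau_\rho\lambda(p_\rho)$ the partners cancel, and the sum depends only on the weight of the marking. So we may minimise $\sum_\rho C_\rho(p_\rho)$ instead, where $C_\rho=h_\rho^2-\tau_\rho\lambda$. We have
\[
C_\rho(p+1)-C_\rho(p)=\tau_\rho(h_\rho-P)(p)+\tau_\rho(h_\rho-P)(p+1).
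\]
The function $\tau_\rho(h_\rho-P)$ takes even values and has steps $0$ or $2$. Hence $C_\rho$ is least exactly where $\rho$ meets $P$. If they do not meet, it is least exactly at the upper endpoint of a ray below $P$, or at the lower endpoint of a ray above $P$.

So a ray of $\Sigma$ which is not a slope has a unique minimum, at its own block. A slope has its minima along that slope of $P$. Our two markings thus minimise every $C_\rho$ separately. Consider any marking which does so. Two rays of opposite slopes marked at one boundary site do not cross, since the $\up$ precedes the $\dn$ in the word there. An interior marked point must be shared by two slopes, so it is a peak or a valley. Following $P$ from one end to the other, we see that all slopes are marked at peaks or all at valleys. These two markings have different weights, which completes the proof.
\end{proof}

\subsection{Comparison of the two crystals}
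Let $\fF\IC(\pi)=\cF(B,\nu,D_+,D_-)$. By Theorem~\ref{fock}, the transpose of $J_\beta^r$ acts on it, up to a scalar, by functors $E_{\omega,w}$ with constant $\omega$ and alternating $w$. By~\eqref{branch} this replaces $D_\omega$ by $e_i^rD_\omega$ for a single $i$. Put $\ve^*(\pi)=\ve_i(D_\omega)$. If this is positive, let $e^*\pi$ be the charged diagram whose label has $\tilde e_iD_\omega$ in place of $D_\omega$, and in which both $k_p$ have the opposite parity. Its sheaf is a character sheaf, being a subobject of $E\fF\IC(\pi)$. By (H1), $e^*$ is injective. Let $f^*$ be its partially defined inverse.

By (H1), the transpose of $J_\beta^r$ sends the simple objects with $\ve^*=r$ to non-zero multiples of distinct simple objects. Its kernel is therefore spanned by those with $\ve^*<r$. Dually,
\begin{equation}\label{image}
\img J_\beta^r=\on{span}\{L(\pi)\mid\ve^*(\pi)\geq r\}.
\end{equation}
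Similarly, if $\ve^*(\pi)=0$, then $J_\beta^rL(\pi)$ is a non-zero multiple of $L(f^{*r}\pi)$ modulo $\img J_\beta^{r+1}$, where an undefined term is read as zero. Hence for $\ve^*(\pi')=r-1$,
\begin{equation}\label{perfect}
J_\beta L(\pi')\in\bC^*L(f^*\pi')+\img J_\beta^{r+1}.
\end{equation}

We first show $\ve^*=\ve$. In weight $H$, the space $\img J_\beta^r$ is the sum of the isotypic components of highest weight at least $2r-H$. By Lemma~\ref{garnir}, each $\pi$ with $\ve(\pi)\geq r$ is the leading term of a vector in this space. So $\ve^*(\pi)\geq r$ by~\eqref{image}. On each line $(\bd,\kappa)+\bZ(\delta,\beta)$, Lemma~\ref{crystal} arranges the diagrams in strings with the characters of irreducible $\mathfrak{sl}_2$-modules. A finite-dimensional module is determined by its character, so the number of $\pi$ with $\ve(\pi)\geq r$ is the dimension of $\img J_\beta^r$ in each degree. Thus $\ve^*=\ve$.

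Now let $r\geq1$, fix $\bd$, and let $\mathcal S$ be the finite set of charged diagrams with dimension vector $\bd$ and $\ve=r$. Let $\pi'\in e^*\mathcal S$. Suppose $\varphi(\pi')=0$, so that $H(\pi')=r-1$. Take a vector in $\img J_\beta^{r-1}$ of this weight with leading term $\pi'$. Its image under $J_\beta$ has weight $r+1$, and so lies in $\img J_\beta^{r+1}$. But by~\eqref{perfect} it involves $L(f^*\pi')$, a contradiction. Hence $e^*\mathcal S\subset e\mathcal S$, and the two sets are equal since both maps are injective.

For $\pi'\in e\mathcal S$ take the vectors $v,v'$ of Lemma~\ref{garnir} for the pair $f\pi',\pi'$. Modulo highest weights greater than $s$ they lie in adjacent weight spaces of one irreducible module. They are non-zero there, by~\eqref{image} and their leading terms. So $J_\beta v'\in\bC^*v+\img J_\beta^{r+1}$. By~\eqref{perfect}, $L(f^*\pi')$ occurs in $v$. Therefore either $f^*\pi'=f\pi'$ or $\Phi(f^*\pi')>\Phi(f\pi')$. Both $f$ and $f^*$ are bijections $e\mathcal S\to\mathcal S$. Summing $\Phi$ over $\mathcal S$ gives $f^*=f$.

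It follows that $\pi$ is a core exactly when $D_+=D_-=\one$, and that $e_\beta$ preserves $(B,\nu)$. In the $r$-th step from $\pi_0$ the parities of $k_0$ and $k_m$ have both changed $r-1$ times. Theorem~\ref{fock} and~\eqref{branch} then give the colour $\omega(\beta)$ and the eigenvalue $i(\beta)$. This proves Theorem~\ref{main}.\qed

\section{Cores}\label{sec-cores}

By Theorem~\ref{main}, being a core depends only on the signed diagram. Let $\bV_0$ be the quotient of $\bV$ by the images of the four operators $J_\beta$. It is dual to the span of the sheaves $\cF(B,\nu,\one,\one)$; write $L(B,\nu)$ for the dual basis. The $\std(\pi)$ with $\pi$ a core form another basis. Computation in it is explicit, since the vectors $v$ of Lemma~\ref{garnir} rewrite every other $\std(\pi)$ in terms of diagrams with larger $\Phi$.

Let $\mathbf Q(z)$ be the matrix indexed by $\bZ/m$ with entries $\mathbf Q(z)_{g,g'}=\sum_{k\equiv g-g'}Q_{g,k}z^k$. Define $\eta_n\in R$ by
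\[
\sum_{n\geq0}\eta_nz^{mn}=\big(\det\mathbf Q(-z)\big)^{-1/2},
\]
and put $\eta_\lambda=\prod\eta_{\lambda_l}$ for a partition $\lambda$. The determinant is related to the centre of the Hall algebra of the cyclic quiver; compare~\cite{Hu}.

\begin{lemma}\label{kostka}
After changing the signs of the $L(B,\nu)$, we have $\eta_\lambda L(B,\emptyset)=\sum_\nu K_{\nu\lambda}L(B,\nu)$ in $\bV_0$, where the $K_{\nu\lambda}$ are the Kostka numbers.
\end{lemma}

\begin{proof}
Work first with the cyclic quiver without a form. The dual of the space of invariant functions on nilpotent cones is the polynomial ring on the Jordan blocks, which maps onto $R$. Let $x_n$ be invertible of dimension $n\delta$, with $x_n^m$ a single Jordan block in each degree. Let $\xi_n$ be the functional $f\mapsto\hat f(x_n)$.

Let $f$ be the characteristic function of a single block of length $r=lm$. Fibre its orbit over the flags $F_i=\ker y^i$. The fibre over a flag contributes to $\hat f(x_l)$ only if $x_l$ maps $F_i$ into $F_{i+1}$ and not into $F_i$ for all $0<i<r$, and then it contributes $(-1)^{r-1}$. Such flags correspond to the cyclic lines of a fixed degree, which form an affine space. So $\hat f(x_l)=(-1)^{r-1}$.

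Let $\partial$ be the transpose of induction with a single block of length $r$ as submodule. The graded invariant subspaces of $x_n$ form a chain with dimensions $l\delta$. Hence $\partial\xi_n=(-1)^{r-1}\xi_{n-r/m}$ if $m\mid r$, and $\partial\xi_n=0$ otherwise. By torus localisation, $\partial$ is the derivation which shortens by $r$ the blocks with the given socle degree. It sends one column of $\mathbf Q(z)$ to $z^r$ times the column $r$ places further, and kills the others. So the coefficients of $\det\mathbf Q(-z)^{-1}$ satisfy the same equations. As in Step 4 above, only constants are killed by all $\partial$. Therefore $\sum\xi_nz^{mn}=\det\mathbf Q(-z)^{-1}$.

Let $|\lambda|=k$. Multiplication by $\xi_\lambda=\prod\xi_{\lambda_l}$ on $\bV_0$ is dual to parabolic restriction followed by evaluation of the general linear factor at $\bigoplus x_{\lambda_l}$, with distinct eigenvalues. By (C2) only the factors $\IC(L_\mu)$ contribute, each by $\dim L_\mu^{S_\lambda}$. Their multiplicities can be computed where that factor has large distinct eigenvalues. Write $\cF(B,\nu)=\cF(B,\nu,\one,\one)$, and choose signs by omitting the perverse shift in~\eqref{model}. By~\eqref{resdelta}, the relevant part of the restriction of $\cF(B,\nu)$ is
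\[
\sum_{\mu,\mu'}c^\nu_{\mu\mu'}\IC\big(L_\mu\otimes(\bC^2)^{\otimes k}\big)\boxtimes\cF(B,\mu'),
\]
with Littlewood--Richardson coefficients $c^\nu_{\mu\mu'}$. Identify $L(B,\nu)$ with the Schur function $s_\nu$. The formula then says that $\sum\xi_nu^n$ acts as multiplication by $(\sum h_nu^n)^2$, where the $h_n$ are the complete symmetric functions. So $\eta_n$ acts as $h_n$.
\end{proof}

We now find the labels of the cores by induction on $\bd$. Order the signed cores of dimension vector $\bd$ totally, by increasing $\Phi$. The \emph{pivot} of a non-zero vector of $\bV_0$ is the first core in its expansion. List all pairs $(B,\nu)$, with $\nu\neq\emptyset$ and $B$ bi-orbital of dimension vector $\bd-2|\nu|\delta$. Sort them first by decreasing $|\nu|$, then by decreasing $\Phi(B)$, then by decreasing lexicographic order of $\nu$.

\begin{theorem}\label{cores}
Go through the vectors $\eta_\nu\std(B)\in\bV_0$ in this order. Subtract from each a combination of the earlier ones until its pivot is new. The pivot obtained from $(B,\nu)$ is the core $\pi$ with $\fF\IC(\pi)=\cF(B,\nu,\one,\one)$. The cores which are not obtained are the bi-orbital ones.
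\end{theorem}

\begin{proof}
In $\bV_0$ the vector $\std(B)$ is $\pm L(B,\emptyset)$ plus a combination of $L(\pi)$ with $\Phi(\pi)>\Phi(B)$. By Lemma~\ref{kostka}, $\eta_\nu\std(B)$ is $\pm L(B,\nu)$ plus a combination of the $L(B',\nu')$ for earlier pairs. So each initial segment of our vectors has the same span as the corresponding $L(B,\nu)$. Since $L(\pi)$ has leading term $\pi$, the pivots of the vectors in this span are exactly the cores with these labels. The theorem follows.
\end{proof}

\end{document}
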